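\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{thmA}{Theorem 2.2}
\newtheorem*{corB}{Corollary 2.3}
\newtheorem*{thmC}{Theorem 3.2}
\newtheorem*{thmD}{Theorem 1.3}
\newtheorem*{thmE}{Theorem 4.3}
\newtheorem*{thmF}{Theorem 5.1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The existence of universal Abelian H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Call a connected H-space Abelian if its multiplication is homotopy associative and homotopy commutative. A map $i\colon X\to T$ into an Abelian H-space is an Abelianization of $X$ if, for every Abelian H-space $Z$, composition with $i$ is a bijection from the homotopy classes of H-maps $T\to Z$ to $[X,Z]$. It is split if the H-map $\Omega\Sigma X\to T$ extending $i$ has a right homotopy inverse.

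This notion is due to Gray (\cite{G1}, \cite{G2}). At primes $p\geqslant5$, Abelianizations are known for spheres, for the Moore spaces $P^{2n+1}(p^r)$, for certain other complexes with two or three cells (\cite{G1}, \cite{Gr1}, \cite{Gr2}), and for complexes with fewer than $p-2$ cells, all of odd dimension (\cite{T2}). In the opposite direction, Gray \cite[2.3]{G3} showed that a space with an Abelianization has free homology in odd degrees, provided that its homology has bounded torsion and that $p^{\text{th}}$ powers vanish in its mod $p$ cohomology. This rules out $P^{2n}(p^r)$. The weaker universal property which the Anick spaces do have was later determined in \cite{G4}. To our knowledge, \cite[2.3]{G3} has remained the strongest general obstruction.

Our purpose is to remove both of its hypotheses, to strengthen its conclusion, and to find out how far the conclusion can be pushed.

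\begin{thmA}
Suppose $X$ has an Abelianization. Then:

\textup{(a)} $H_{2n-1}(X)$ is free for all $n$.

\textup{(b)} Every Steenrod operation of positive degree with values in $H^{2n}(X;\F_p)$ is zero. In particular all $p^{\text{th}}$ powers vanish in $\widetilde H^*(X;\F_p)$.
\end{thmA}

For $p\geqslant5$ there is no further restriction on the homology groups.

\begin{corB}
Let $p\geqslant5$. A positively graded $\Z_{(p)}$-module of finite type is the reduced homology of a space with an Abelianization iff it is free in odd degrees.
\end{corB}

At the prime $2$ we solve the existence problem completely.

\begin{thmC}
Let $p=2$. Then $X$ has an Abelianization iff $\Sigma X$ is homotopy equivalent to a wedge of copies of $S^3$ and $S^7$. The Abelianization is the corresponding product of copies of $\Omega S^3$ and $\Omega S^7$.
\end{thmC}

At the prime $3$ we show that all Steenrod operations of positive degree vanish, so that $\Z/3$ is never a summand of $H_*(X)$ (Theorem~\ref{three}). We do not obtain the exact list of homology groups at this prime.

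These results come from applying the universal property to the spaces of units of homotopy commutative ring spectra. Write $Y^{(n)}$ for the $n$-fold smash power of $Y$. In section~\ref{sec1} we prove:

\begin{thmD}
If $X$ has an Abelianization, then for every $n$ the coinvariants $A_n$ of the action of $\Sigma_n$ on $(\Sigma^\infty X)^{(n)}$ exist in the stable homotopy category, and are a retract of $(\Sigma^\infty X)^{(n)}$.
\end{thmD}

In section~\ref{sec4} we complete this to a necessary and sufficient condition. Say that $X$ is in the stable range if it is $(m-1)$-connected and of dimension at most $2m-4$ for some $m$. For such a space, if $p$ is odd and all $A_n$ exist, we construct a map $\pi\colon R\to\Sigma X$ out of Whitehead products.

\begin{thmE}
Let $p$ be odd and let $X$ be in the stable range. Then $X$ has an Abelianization iff

\textup{(a)} $A_n$ exists for all $n$, and

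\textup{(b)} the iterated Whitehead products $\Sigma X^{(n)}\to\Sigma X$, $n\geqslant2$, factor through $\pi$.

In that case the Abelianization is the fiber of $\pi$, and it is split.
\end{thmE}

Outside the stable range we have no such criterion at odd primes, and we can only show that an Abelianization splits stably (Corollary~\ref{stable}).

Theorem 2.2 suggests that even-dimensional homology classes should always be stably spherical. This is true when $p=2$. For finite complexes it is true above the last odd-dimensional class (Theorem~\ref{top}). In section~\ref{sec5} we show that it is false in general.

\begin{thmF}
For each $p\geqslant7$ there is a three-cell complex which has an Abelianization and has an even-dimensional homology class that is not stably spherical.
\end{thmF}

As in \cite{G3}, spaces are pointed, connected, $p$-local and of finite type. Homology has coefficients in $\Z_{(p)}$ unless others are shown. We put $V=\widetilde H_*(X;\F_p)$ and write $\cT(V)$ and $\cS(V)=\bigoplus_n\cS^n(V)$ for the tensor and graded symmetric algebras. Two known results are used repeatedly. By James' theorem, a map from $K$ to a homotopy associative H-space extends to an H-map on $\Omega\Sigma K$, unique up to homotopy. By \cite[1.1, 1.2]{G3}, an Abelianization $i\colon X\to T$ induces an isomorphism of algebras
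\begin{equation}\tag{$*$}\label{gray}
\cS(V)\cong H_*(T;\F_p).
\end{equation}

\section{}\label{sec1}

In this section we extract a condition on the stable homotopy type of $X$ from the universal property. Maps of spectra are taken in the homotopy category.

\begin{definition}\label{sym}
An object $Y$ of an additive symmetric monoidal category is $n$-symmetric if $Y^{\otimes n}$ has endomorphisms $e$ and $a_\sigma$, $\sigma\in\Sigma_n$, such that
\[
e\sigma=e\quad\text{for all }\sigma,\qquad 1-e=\sum_\sigma(1-\sigma)a_\sigma .
\]
\end{definition}

Additive symmetric monoidal functors preserve this property. It also passes to retracts: if $rj=1$, replace each of the endomorphisms $\varphi$ by $r^{\otimes n}\varphi j^{\otimes n}$.

\begin{lemma}\label{coker}
A map of spectra $\delta\colon K\to L$ has a cokernel iff $\delta=\delta a\delta$ for some $a$. The cokernel is then the retract of $L$ given by the idempotent $1-\delta a$, and every additive functor preserves it.
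\end{lemma}

\begin{proof}
If $\delta=\delta a\delta$, then $e=1-\delta a$ is idempotent, $e\delta=0$, and $f=fe$ whenever $f\delta=0$. Idempotents of spectra split, so the image of $e$ is a cokernel. Additive functors preserve these equations.

Conversely, a cokernel $q$ is an epimorphism. Hence the map to its cofiber is null, and $q$ has a section $s$. The map from $L$ to the cofiber of $\delta$ factors through $q$, so it annihilates $1-sq$. Thus $1-sq=\delta a$ for some $a$, and $\delta a\delta=\delta$.
\end{proof}

Apply this to $(1-\sigma)_\sigma\colon\bigvee_\sigma Y^{(n)}\to Y^{(n)}$. We find that a spectrum $Y$ is $n$-symmetric iff there is a universal $\Sigma_n$-invariant map
\[
q_n\colon Y^{(n)}\to A_n ,
\]
and then $q_n$ has a section. We express this by saying that $A_n$ exists. If $Y=\Sigma^\infty X$, then $H_*(A_n;\F_p)=\cS^n(V)$. Since $q_j\wedge q_k$ is the universal $\Sigma_j\times\Sigma_k$-invariant map, $q_{j+k}$ induces a product $A_j\wedge A_k\to A_{j+k}$ whenever these spectra exist. The products are associative and commutative, as one checks after composing with the split epimorphisms $q$.

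\begin{Theorem}\label{powers}
If $X$ has an Abelianization, then $Y=\Sigma^\infty X$ is $n$-symmetric for all $n$.
\end{Theorem}

\begin{proof}
Let $T$ be the Abelianization and $B=\Sigma^\infty T$. Then $\Sigma^\infty T_+=S^0\vee B$ is a homotopy associative and commutative ring spectrum. The product of $n$ copies of $\Sigma^\infty i$ is an invariant map $m_n\colon Y^{(n)}\to B$.

We have $A_0=S^0$ and $A_1=Y$. Let $n\geqslant2$ and suppose that $A_k$ exists for $k<n$. Let $f\colon Y^{(n)}\to E$ be any invariant map to a $0$-connected spectrum of finite type, and put
\[
R_f=A_0\vee A_1\vee\dots\vee A_{n-1}\vee E .
\]
Give $E$ weight $n$ and define products as above, with $f$ in place of $q_n$. Let $A_0$ be the unit and let products of weight greater than $n$ be zero. This makes $R_f$ a homotopy associative and commutative ring spectrum.

Let $Z$ be the component of the unit in $\Omega^\infty R_f$. On connected complexes $K$ it represents the commutative monoid $1+\widetilde R_f^0(K)$ under multiplication. So $Z$ is an Abelian H-space of finite type, and an H-map $T\to Z$ is the same as a ring map $\Sigma^\infty T_+\to R_f$. By the universal property there is exactly one such ring map whose restriction to $Y$ is the inclusion of $A_1$. Let $\psi(f)\colon B\to E$ be its last component. Then
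\[
\psi(f)m_n=f,\qquad \psi(gf)=g\psi(f)\quad\text{for }g\colon E\to E'.
\]
The first equation holds by multiplicativity. The second holds by uniqueness, because $g$ induces a ring map $R_f\to R_{gf}$. In particular $\psi(0)=0$.

Let $g$ be the map from $B$ to the cofiber of $m_n$. Then $g\psi(m_n)=\psi(gm_n)=0$, so $\psi(m_n)=m_nt$ for some $t\colon B\to Y^{(n)}$. Put $e=tm_n$. We have $e\sigma=e$ and $m_ne=\psi(m_n)m_n=m_n$. Finally let $c$ be the map from $Y^{(n)}$ to the cofiber of $(1-\sigma)_\sigma$. It is invariant, so
\[
c(1-e)=\psi(c)m_n(1-e)=0 .
\]
Hence $1-e=\sum(1-\sigma)a_\sigma$ for suitable $a_\sigma$.
\end{proof}

\begin{corollary}\label{stable}
If $T$ is the Abelianization of $X$, then $\Sigma^\infty T\simeq\bigvee_{n\geqslant1}A_n$, and $\Omega\Sigma X\to T$ has a stable right inverse.
\end{corollary}

\begin{proof}
The $m_n$ induce a map $\bigvee A_n\to\Sigma^\infty T$, which is an equivalence by \eqref{gray}. Each $m_n$ factors through $\Sigma^\infty\Omega\Sigma X$, and $A_n$ is a retract of $Y^{(n)}$.
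\end{proof}

\section{}\label{sec2}

In this section we use the case $n=p$ of \ref{powers} to study classes of even degree. The mechanism is that a derivation annihilates $p^{\text{th}}$ powers. It also underlies the proof of \cite[2.3]{G3}, where it enters through a theorem of Browder on the Bockstein spectral sequence.

By a $D$-module we mean a graded $\F_p$-vector space, bounded below, with an operator $D$ of a fixed negative degree. On tensor products $D$ acts as $D\otimes1+1\otimes D$, with the usual signs.

\begin{lemma}\label{key}
Suppose $U$ is a $p$-symmetric $D$-module whose highest nonzero degree is even and is spanned by $y$. Then $Dy=0$.
\end{lemma}

\begin{proof}
The permutations act trivially on the highest degree of $U^{\otimes p}$, so $e$ is the identity there. Since $e\sigma=e$,
\[
D(y^{\otimes p})=eD(y^{\otimes p})=p\,e(Dy\otimes y^{\otimes(p-1)})=0 .
\]
The $p$ terms of $D(y^{\otimes p})$ have different multidegrees, so $Dy=0$.
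\end{proof}

\begin{Theorem}\label{main}
Suppose $X$ has an Abelianization. Then:

\textup{(a)} $H_{2n-1}(X)$ is free for all $n$.

\textup{(b)} Every Steenrod operation of positive degree with values in $H^{2n}(X;\F_p)$ is zero. In particular all $p^{\text{th}}$ powers vanish in $\widetilde H^*(X;\F_p)$.
\end{Theorem}

\begin{proof}
(a) Taking chains is an additive symmetric monoidal functor from spectra to the homotopy category of free $\Z_{(p)}$-complexes. So the reduced chain complex of $X$ is $p$-symmetric. If $\Z/p^r$ is a summand of $H_{j-1}(X)$, this complex has a retract $C$ with basis $x,y$, where $|y|=j$ and $dy=p^rx$.

The differential of $C^{\otimes p}$ is divisible by $p^r$. Chain maps commute with $d/p^r$, and homotopic chain maps agree modulo $p$. Therefore $C/pC$, with $Dy=x$, is a $p$-symmetric $D$-module. By \ref{key}, $j$ is odd.

(b) For $p=2$ this follows from \ref{two}, whose proof does not use it. Let $p$ be odd. By (a) the Bockstein $H^{2n-1}(X;\F_p)\to H^{2n}(X;\F_p)$ is zero. So it suffices to show that the dual reduced powers $\cP^k_*$, $k>0$, vanish on the even part $V^{ev}$ of $V$.

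Suppose not, let $k$ be least with $\cP^k_*\neq0$ on $V^{ev}$, and put $D=\cP^k_*$. As a module over the reduced powers, $V^{ev}$ is a retract of $V$ and hence is $p$-symmetric. By the Cartan formula and the choice of $k$, it is a $p$-symmetric $D$-module. On even-dimensional cohomology the Adem relations reduce to
\[
\cP^{jk}\cP^k=\pm\binom{(p-1)k-1}{jk}\cP^{(j+1)k},\qquad 1\leqslant j\leqslant p-1 .
\]
The coefficient vanishes for $j=p-1$, so $D^p=0$.

Let $\ell\geqslant1$ be greatest with $D^\ell\neq0$. Choose a homogeneous $y$ and a homogeneous functional $\lambda$ with $\lambda(D^\ell y)=1$. Then
\[
v\mapsto\sum_{j=0}^{\ell}\lambda(D^{\ell-j}v)\,D^jy
\]
is a retraction of $D$-modules onto the span of $y,Dy,\dots,D^\ell y$. This span is therefore $p$-symmetric, contradicting \ref{key}.
\end{proof}

\begin{corollary}\label{realize}
Let $p\geqslant5$. A positively graded $\Z_{(p)}$-module of finite type is the reduced homology of a space with an Abelianization iff it is free in odd degrees.
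\end{corollary}

\begin{proof}
Necessity is \ref{main}(a). A module which is free in odd degrees is the homology of a wedge $X=\bigvee X_j$ of spaces $S^{2n-1}$, $S^{2n}$ and $P^{2n+1}(p^r)$. These have Abelianizations $T_j$, namely $S^{2n-1}$, $\Omega S^{2n+1}$ and the fiber of the degree $p^r$ map on $S^{2n+1}$ (see \cite[\S4]{G3}).

An H-map from a finite product of the $T_j$ to an Abelian H-space $Z$ is the same as an H-map from each factor. This settles the case of a finite wedge. In general let $T$ be the union of the products $T(k)=T_1\times\dots\times T_k$. Each is a retract of the next, so the $\lim^1$ terms vanish and $[T,Z]=\lim[T(k),Z]$, and likewise for $T\times T$. Hence H-maps $T\to Z$ correspond to elements of $\prod[X_j,Z]=[X,Z]$.
\end{proof}

At the top of a finite complex the argument of \ref{key} applies to all stable attaching maps.

\begin{Theorem}\label{top}
Suppose $X$ has an Abelianization, $H_*(X)$ is finitely generated, and $H_j(X;\F_p)=0$ for all odd $j>2n$. Then every class in $\widetilde H_{2n}(X)$ is stably spherical. In particular a finite complex with only even-dimensional cells which has an Abelianization is stably a wedge of spheres.
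\end{Theorem}

\begin{proof}
Let $Y$ be a retract of $\Sigma^\infty X$ whose highest mod $p$ homology lies in an even degree $2k$. Then $H=H_{2k}(Y)$ is free, and every homomorphism $H\to\Z_{(p)}$ is induced by a map $Y\to S^{2k}$. We will show that $H$ is spherical. It follows that a wedge of $2k$-spheres carrying $H$ splits off $Y$. By \ref{main}(a) the complement has no mod $p$ homology in degrees $\geqslant2k$, and the theorem follows by repeating the argument.

Consider the Atiyah--Hirzebruch spectral sequence converging to $\pi_*(Y)$, and suppose $d^r$ is the first differential which is nonzero on $H$. The group $d^r(H)$ is finite, say of exponent $p^a$. Put
\[
H'=\{z\in H\mid p^{a-1}d^rz=0\}.
\]
Then $pH\subset H'\neq H$. Choose $\lambda\colon Y\to S^{2k}$ and $y\in H$ with $\lambda_*(y)=1$ and $\lambda_*(H')\subset p\Z_{(p)}$. With $e$ as in \ref{sym}, let
\[
\varphi=(1\wedge\lambda\wedge\dots\wedge\lambda)e\colon Y^{(p)}\to\Sigma^{2k(p-1)}Y,
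\]
and regard $z=\varphi_*(y^{\otimes p})$ as an element of $H$. The functional $\lambda_*^{\otimes p}$ is invariant, so it is unchanged by composition with $e_*$. Thus $\lambda_*(z)=1$. On the other hand $\varphi$ is invariant, so the Leibniz rule gives
\[
d^rz=p\,\varphi_*(d^ry\times y\times\dots\times y).
\]
Hence $z\in H'$, a contradiction.
\end{proof}

\section{}\label{sec3}

In this section $p$ is $2$ or $3$. At these primes a single homotopy is enough to define a Dyer--Lashof operation, and this gives further restrictions.

Let $T$ be the Abelianization of $X$, and let $L=S^1\times_{\Z/p}X^p$ be the mapping torus of a cyclic permutation of $X^p$. As $T$ is Abelian, the product map $X^p\to T$ extends to a map
\[
\mu\colon L\to T .
\]
The infinite loop structure of $QX=\Omega^\infty\Sigma^\infty X$ extends the product map $X^p\to QX$ to a map $\theta\colon L\to QX$. Each $x\in V$ determines a class $[x]=e_1\otimes x^{\otimes p}$ in $H_{p|x|+1}(L;\F_p)$, whose boundary in the Wang sequence is $x^{\otimes p}$. By the definition of the operations (\cite[I.1]{CLM}),
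\[
\theta_*[x]=\begin{cases}Q^{|x|+1}x&\text{if }p=2,\\ \pm\beta Q^{n+1}x&\text{if $p=3$ and }|x|=2n+1.\end{cases}
\]

\begin{lemma}\label{keytwo}
If $p=2$ and $U$ is a $2$-symmetric $D$-module, then $D=0$.
\end{lemma}

\begin{proof}
Let $\delta=1-\tau$, where $\tau$ is the transposition of $U\otimes U$. By \ref{sym}, $\delta=\delta a\delta$ for some $a$ commuting with $D$. If $D\neq0$, choose $x=Dy\neq0$ with $Dx=0$, and put $w=(1-a\delta)(x\otimes y)$. Then $\delta w=0$ and
\[
Dw=(1-a\delta)(x\otimes x)=x\otimes x .
\]
The kernel of $\delta$ is spanned by its image and the elements $v\otimes v$, and $D(v\otimes v)=\delta(Dv\otimes v)$. So $x\otimes x$ lies in the image of $\delta$, which is false.
\end{proof}

\begin{Theorem}\label{two}
Let $p=2$. Then $X$ has an Abelianization iff $\Sigma X$ is homotopy equivalent to a wedge of copies of $S^3$ and $S^7$. The Abelianization is the corresponding product of copies of $\Omega S^3$ and $\Omega S^7$.
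\end{Theorem}

\begin{proof}
By James' theorem, the functor $Z\mapsto[X,Z]$ on Abelian H-spaces depends only on $\Sigma X$. Since $S^3$ and $S^7$ are H-spaces, their loop spaces are Abelian and so are the Abelianizations of $S^2$ and $S^6$. Finite wedges are handled as in \ref{realize}. This proves sufficiency.

Now suppose $X$ has an Abelianization $T$. By the proof of \ref{main}(a), a summand $\Z/2^r$ in any degree gives a $2$-symmetric $D$-module with $D\neq0$. So $H=\widetilde H_*(X)$ is free by \ref{keytwo}. A copy of $\Z_{(2)}$ in odd degree is not $2$-symmetric, since there $\tau=-1$, which forces $e=0$ and $1=2a_\tau$. So $H$ lies in even degrees.

We next show that $Y=\Sigma^\infty X$ is a wedge of spheres. Otherwise the Atiyah--Hirzebruch spectral sequence has a first nonzero differential, which is determined by a map $d^r\colon H\to H\otimes\pi^s_{r-1}$. Let $J\subset\pi^s_{r-1}$ be the subgroup generated by its matrix entries. Composing with a surjection $J\to\F_2$ gives an operator $D\neq0$ on $V$. For $Y\wedge Y$ the earlier differentials vanish, and $d^r\colon H\otimes H\to H\otimes H\otimes J$ is given by the Leibniz rule. So all self maps of $Y\wedge Y$ commute with $D$, and $V$ is a $2$-symmetric $D$-module. This contradicts \ref{keytwo}.

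Suppose $H_{2n}\neq0$. We claim that $n$ is $1$ or $3$. Choose an infinite loop map $f\colon QX\to QS^{2n}$ and $x\in V$ such that $f_*x$ is the fundamental class $\iota$. Let $\hat f\colon T\to QS^{2n}$ be the H-map extending $f|X$. In degrees at most $4n+1$, $H_*(QS^{2n};\F_2)$ has basis $1$, $\iota$, $\iota^2$, $Q^{2n+1}\iota$ (\cite[I.4]{CLM}). Let $\xi$ be the cohomology class dual to $Q^{2n+1}\iota$. It is primitive, being the first class of odd degree. So $\hat f^*\xi$ is an H-map $T\to K(\F_2,4n+1)$. It is trivial on $X$, hence trivial.

The maps $f\theta$ and $\hat f\mu$ from $L$ to $QS^{2n}$ are homotopic on $X\times X$. Their difference therefore factors through a map
\[
\Delta\colon K=L/(X\times X)=\Sigma\bigl((X\times X)_+\bigr)\to QS^{2n}.
\]
We have $\langle(f\theta)^*\xi,[x]\rangle=1$ and $(\hat f\mu)^*\xi=0$. Since $\xi$ is primitive, $\Delta^*\xi\neq0$.

Stably $K$ is a wedge of odd-dimensional spheres $S^{k_j}$, and $\Delta$ extends to an infinite loop map on $QK\simeq\prod QS^{k_j}$. A nonzero primitive class on this product is nonzero on some factor. So there is an infinite loop map $\alpha\colon QS^k\to QS^{2n}$ with $k$ odd and $\alpha^*\xi\neq0$. As $\alpha$ is essential, $k>2n$. Below degree $2k$ the reduced homology of $QS^k$ is concentrated in degree $k$, so $k=4n+1$.

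Thus $Q^{2n+1}\iota$ is spherical. By the Freudenthal theorem it is already spherical in $\Omega^2S^{2n+2}$. Its homology suspension is the square of the fundamental class of $\Omega S^{2n+2}$, so there is a map $S^{4n+3}\to S^{2n+2}$ of odd Hopf invariant. By Adams' theorem \cite{A}, $2n+2$ is $4$ or $8$, as claimed.

Finally, we may assume that $X$ is simply connected, since $H_1(X)=0$ and the plus construction does not change $\Sigma X$. Then $X$ is obtained by attaching $6$-cells to a wedge of $2$-spheres. Suspension annihilates Whitehead products, so by Hilton's theorem the attaching maps of $\Sigma X$ lie in $\bigoplus\pi_6(S^3)$. They are stably trivial, and $\pi_6(S^3)=\Z/4$ injects into $\pi_3^s$. So they are trivial.
\end{proof}

\begin{Theorem}\label{three}
Let $p=3$ and suppose $X$ has an Abelianization. Then all Steenrod operations of positive degree vanish on $H^*(X;\F_3)$. In particular $\Z/3$ is not a summand of $H_*(X)$.
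\end{Theorem}

\begin{proof}
Suppose some reduced power is nonzero on the odd part of $V$. The construction in the proof of \ref{main}(b) gives a $3$-symmetric $D$-module $U$, concentrated in odd degrees, which is a cyclic module of dimension $2$ or $3$ over $\Gamma=\F_3[D]/(D^3)$. Since $\Gamma$ is a local Hopf algebra, retracts of free modules are free, and so is the tensor product of a free module with any module.

If $\dim U=3$, then $U^{\otimes3}$ is free. Its coinvariants are a retract of dimension one, which is impossible. If $\dim U=2$, the coinvariants of $U^{\otimes3}$ are zero, so $e=0$. Each $1-\sigma$ lies in the right ideal generated by the $1-\tau$ with $\tau$ a transposition. Hence the identity of $U^{\otimes3}$ factors through a sum of copies of $(1-\tau)(U\otimes U)\otimes U$. If $y$ generates $U$, then $(1-\tau)(U\otimes U)$ is free on $y\otimes y$. So $U^{\otimes3}$ is free, although it has dimension $8$. Together with \ref{main}, this shows that all reduced powers vanish on $V$. By \eqref{gray} they vanish on $H_*(T;\F_3)$.

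It remains to exclude $\beta u=x\neq0$ with $u\in V$ of degree $2n+1$. We adapt Toda's proof that the mod $3$ Moore spectrum is not associative (\cite{To}). The boundary of $\cP^1_*[u]$ in the Wang sequence is $\cP^1_*(u^{\otimes3})=0$. So $\cP^1_*[u]$ is the image of a class in $H_*(X^3;\F_3)$. Let $b\in\cS(V)$ be the image of this class under multiplication. The Nishida relations (\cite[I.1.1]{CLM}) give $\cP^1_*\beta Q^{n+1}u=\pm Q^n\beta u=\pm x^3$. As $\cS(V)$ embeds in $H_*(QX;\F_3)$, applying $\theta_*$ shows that $b=\pm x^3$. Applying $\mu_*$ now gives $\cP^1_*\mu_*[u]=\pm x^3\neq0$ in $H_*(T;\F_3)$, a contradiction.
\end{proof}

\section{}\label{sec4}

In this section $p$ is odd, and we determine what must be added to \ref{powers} to obtain an Abelianization. The method of taking the fiber of a wedge of Whitehead products goes back to \cite{CMN} and \cite{CN}. It was applied to universal spaces in \cite{G1}, \cite{T2}, \cite{Gr1}, \cite{Gr2} and \cite[\S3]{G3}. Here \ref{powers} supplies the wedge.

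Let $Y$ be a spectrum, let $n\geqslant2$, and suppose $A_k$ exists for $k<n$. For $1\leqslant j<p$ let $\Lambda^jY$ be the retract of $Y^{(j)}$ given by antisymmetrization, and put
\[
K_j^n=\Lambda^jY\wedge A_{n-j},
\]
with $K_j^n=0$ if $j>n$. Let $\Pi$ be the permutation module of $\Sigma_n$ over $\Z_{(p)}$, with basis $t_1,\dots,t_n$. For any additive contravariant functor $\Phi$,
\[
\Phi(K_j^n)=\operatorname{Hom}_{\Sigma_n}\bigl(\Lambda^j\Pi,\Phi(Y^{(n)})\bigr).
\]
Indeed both sides consist of the elements of $\Phi(Y^{(n)})$ which are antisymmetric in the first $j$ factors and symmetric in the others. So equivariant maps between the $\Lambda^j\Pi$ induce maps between the $K_j^n$. In particular the Koszul differential $\partial$, with $\partial t_i=1$, induces maps $\kappa_j\colon K_j^n\to K_{j-1}^n$. Symbolically,
\[
\kappa_j(x_1\wedge\dots\wedge x_j\otimes z)=\sum_i(-1)^{i-1}x_1\wedge\dots\widehat{x_i}\dots\wedge x_j\otimes x_iz .
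\]
For $p\geqslant5$ we consider the condition
\begin{equation}\tag{$E_n$}
a\kappa_2+\kappa_3b=1\quad\text{for some }a\colon K_1^n\to K_2^n,\ b\colon K_2^n\to K_3^n .
\end{equation}

\begin{lemma}\label{koszul}
Suppose $A_k$ exists for $k<n$.

\textup{(a)} $A_n$ exists iff $\kappa_2=\kappa_2a\kappa_2$ for some $a$, and it is then the cokernel of $\kappa_2$.

\textup{(b)} Let $p\geqslant5$. Then $(E_n)$ implies that $A_n$ exists, and $(E_n)$ holds if $n$ is prime to $p$.
\end{lemma}

\begin{proof}
An invariant map on $Y^{(n)}$ is the same as a map on $K_1^n$ which annihilates $\kappa_2$. So (a) follows from \ref{coker}. Since $\kappa_2\kappa_3=0$, $(E_n)$ gives $\kappa_2a\kappa_2=\kappa_2$. Exterior multiplication $\eta$ by $t_1+\dots+t_n$ is equivariant and satisfies $\eta\partial+\partial\eta=n$, which proves the last statement.
\end{proof}

Now let $X$ be $(m-1)$-connected of dimension at most $2m-4$, and let $Y=\Sigma^\infty X$. Let $\cC_n$ be the homotopy category of finite complexes with cells in dimensions from $nm$ to $n(2m-4)$. By the Freudenthal theorem, $\Sigma^\infty$ identifies $\cC_n$ with the corresponding category of spectra, and all of its objects and maps are double suspensions. So we may regard $A_n$, $K_j^n$ and the maps between them as lying in $\cC_n$.

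Put $G=\Omega\Sigma X$. Then $[-,G]$ is an additive functor on $\cC_n$. External Samelson products of maps defined on suspensions are bilinear and antisymmetric and satisfy the Jacobi identity (\cite[Ch.~6]{N}). Let $w_1\colon X\to G$ be the inclusion and let
\[
w_n=[w_{n-1},w_1]\colon X^{(n)}\to G .
\]
Every iterated Samelson product of $n$ copies of $w_1$ is a linear combination of the maps $w_n\sigma$.

Suppose that all $A_n$ exist. For each $n\geqslant2$ choose $a$ as in \ref{koszul}(a), and let $M_n$ be the retract of $K_2^n$ given by the idempotent $a\kappa_2$. Choose a section of $X^{(n)}\to K_2^n$ and let $\rho_n$ be the composition
\[
M_n\to K_2^n\to X^{(n)}\xrightarrow{w_n}G .
\]
Put $M=\bigvee M_n$ and $R=\Sigma M$, and let $\pi$ be adjoint to $\bigvee\rho_n$. We obtain a fibration sequence
\[
\Omega R\xrightarrow{\Omega\pi}G\xrightarrow{h}F\to R\xrightarrow{\pi}\Sigma X .
\]
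The next two results hold for any such choices.

\begin{proposition}\label{split}
The map $h$ induces the projection $\cT(V)\to\cS(V)$ in mod $p$ homology, and it has a right homotopy inverse $g$.
\end{proposition}

\begin{proof}
Let $I$ be the kernel of $H_*(G;\F_p)=\cT(V)\to\cS(V)$. Writing the augmentation ideal of $\cT(V)$ as $V\otimes\cT(V)$, we have
\[
I/VI=\ker\bigl(V\otimes\cS(V)\to\cS(V)\bigr).
\]
The map $w_n$ sends $x_1\otimes\dots\otimes x_n$ to the iterated commutator of the $x_i$. The class of this commutator in $I/VI$ is $(x_1\otimes x_2\mp x_2\otimes x_1)x_3\cdots x_n$, which up to sign is given by $\kappa_2$. Now $\kappa_2$ maps $\widetilde H_*(M_n;\F_p)$ isomorphically onto the kernel of $V\otimes\cS^{n-1}(V)\to\cS^n(V)$. So $W=\widetilde H_*(M;\F_p)$ maps isomorphically to $I/VI$.

It follows that multiplication $\cT(V)\otimes W\to I$ is onto. If $v$ and $s$ are the Poincar\'e series of $V$ and $\cS(V)$, then that of $W$ is $vs-s+1$. Both sides thus have series $(1-v)^{-1}-s$, and the map is an isomorphism. Iterating, we see that $\cT(V)$ is a free right module over $H_*(\Omega R;\F_p)=\cT(W)$, with quotient $\cS(V)$. The Eilenberg--Moore spectral sequence of the principal fibration $\Omega R\to G\to F$ gives the first statement.

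By the James splitting we now have an equivalence
\[
\bigvee_{n\geqslant1}\Sigma A_n\to\bigvee_{n\geqslant1}\Sigma X^{(n)}\simeq\Sigma G\xrightarrow{\Sigma h}\Sigma F ,
\]
so $\Sigma h$ has a right inverse. Let $g'\colon F\to\Omega\Sigma G\to G$ be its adjoint followed by the loops on the evaluation $\Sigma G\to\Sigma X$. In homology the second map is the multiplication $\cT(\widetilde H_*G)\to H_*G$. Since $h_*$ is a map of algebras onto $\cS(V)$, $h_*g'_*$ is the composition
\[
H_*F\to\cT(\widetilde H_*G)\xrightarrow{\cT(h_*)}\cT(\widetilde H_*F)\to H_*F ,
\]
where coefficients are in $\F_p$ and the last map is multiplication in $\cS(V)$. The first two maps compose to the standard inclusion, so $h_*g'_*=1$. Take $g=g'(hg')^{-1}$.
\end{proof}

Consequently $g\cdot\Omega\pi\colon F\times\Omega R\to G$ is an equivalence. For a space $K$ let $N(K)\subset[K,G]$ be the subgroup of maps which lift to $\Omega R$. Then $h$ identifies $[K,F]$ with the set of cosets $[K,G]/N(K)$.

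\begin{Theorem}\label{criterion}
Let $p$ be odd and let $X$ be in the stable range. Then $X$ has an Abelianization iff

\textup{(a)} $A_n$ exists for all $n$, and

\textup{(b)} the adjoint of $w_n$ factors through $\pi$ for all $n\geqslant2$.

In that case the Abelianization is the fiber of $\pi$, and it is split.
\end{Theorem}

\begin{proof}
An H-map from $G$ to an Abelian H-space annihilates $w_n$ for $n\geqslant2$. By James' theorem it therefore annihilates $\Omega\pi$.

Suppose $T$ is an Abelianization. Then (a) holds by \ref{powers}. Let $h'\colon G\to T$ be the H-map extending $i$. By \eqref{gray} and \ref{split}, $h'g\colon F\to T$ is an equivalence, so $T$ is split. Write $w_n=(gu)\cdot((\Omega\pi)u')$. Applying $h'$ shows that $h'gu$ is null. So $u$ is null and (b) holds.

Conversely assume (a) and (b). Two applications of the splitting
\[
\Omega(\Sigma A\vee\Sigma B)\simeq\Omega\Sigma A\times\Omega\Sigma\Bigl(\bigvee_{k\geqslant0}A^{(k)}\wedge B\Bigr)
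\]
of the Hilton--Milnor theorem (\cite[Ch.~4]{N}) give $\Omega(\Sigma X\vee\Sigma X)\simeq G\times G\times\Omega\Sigma C$. Here $C$ is a wedge of smash powers of $X$, mapped by iterated Samelson products involving both summands. The commutator of the two inclusions of $G$ is trivial in $\Omega(\Sigma X\times\Sigma X)$, so it factors through $\Omega\Sigma C$. After folding, (b) shows that the commutator map $G\times G\to G$ lifts to $\Omega R$.

Thus $N(K)$ contains all commutators, and $[K,F]$ is naturally an Abelian quotient group of $[K,G]$. So $F$ is an Abelian H-space and $h$ is an H-map. (This is Theriault's criterion \cite[4.12]{T1}, with the proof of \cite[2.9]{G4}.)

We finish as in \cite[3.7]{G3}. Let $Z$ be Abelian and extend $f\colon X\to Z$ to an H-map $f_\infty\colon G\to Z$. It annihilates $N(K)$, so it induces a natural homomorphism $[K,F]\to[K,Z]$. This is an H-map $\hat f$ with $\hat fh\simeq f_\infty$. Any H-map $f'$ with $f'hw_1\simeq f$ satisfies $f'h\simeq f_\infty$ by James' theorem, and so $f'\simeq f_\infty g\simeq\hat f$.
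\end{proof}

Condition (b) can be deduced from a stable condition. In the next statement, \ref{koszul} ensures that each $(E_n)$ makes sense once the earlier ones hold.

\begin{proposition}\label{exact}
Let $p\geqslant5$ and let $X$ be in the stable range. If $(E_n)$ holds for all $n\geqslant2$, then $X$ has an Abelianization.
\end{proposition}

\begin{proof}
All $A_n$ exist by \ref{koszul}. Construct $\pi$ from the maps $a$ in $(E_n)$. We show by induction that $w_n$ lifts to $\Omega R$. Consider the additive functor $\Phi(K)=[K,G]/N(K)$ on $\cC_n$.

If $u$ and $u'$ are iterated Samelson products of lengths at least $2$ and of total length $n$, then both lift, and so $[u,u']$ vanishes in $\Phi(X^{(n)})$. Let $\tau$ be the transposition $(k,k+1)$ with $3\leqslant k<n$. By the Jacobi identity,
\[
w_n-w_n\tau=[\cdots[[w_{k-1},w_2],w_1],\dots,w_1],
\]
and the right side is a linear combination of such products $[u,u']$ composed with permutations. So the class of $w_n$ in $\Phi(X^{(n)})$ is symmetric in the last $n-2$ factors. It is antisymmetric in the first two, and hence defines an element $\overline w\in\Phi(K_2^n)$.

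The Jacobi identity in the first three factors says that $\overline w\kappa_3=0$. By $(E_n)$, $\overline w=\overline wa\kappa_2$. But $a\kappa_2$ factors through $M_n$, and the restriction of $\overline w$ to $M_n$ is the class of $\rho_n$, which lifts by construction. So $\overline w=0$, and \ref{criterion} applies.
\end{proof}

\section{}\label{sec5}

In this section we show that the hypothesis on odd-dimensional homology in \ref{top} cannot be dropped.

Choose $\alpha\in\pi_t^s$ with $t>0$ even, $\alpha\neq0$ and $\alpha^2=0$. For example, the last nonzero power of the nilpotent element $\beta_1$ will do. Let $2k\geqslant3t+7$ and form
\[
X=S^{2k-t-1}\cup_\alpha e^{2k}\cup_{\widetilde\alpha}e^{2k+t+1},
\]
where $\widetilde\alpha$ is a coextension of $\alpha$. This complex is in the stable range. Let $v,y,u$ be the homology classes of its cells, in order of increasing dimension. Only $y$ has even degree.

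\begin{Theorem}\label{example}
If $p\geqslant7$, then $X$ has an Abelianization, but $y$ is not stably spherical.
\end{Theorem}

\begin{proof}
With suitable orientations, the first differential in the Atiyah--Hirzebruch spectral sequence of $X$ is given by
\[
d^{t+1}u=\alpha y,\qquad d^{t+1}y=\alpha v\neq0 .
\]
In particular $y$ is not stably spherical.

The spectrum $A_2$ exists since $p$ is odd, and its homology is free on $vy$, $y^2$, $uv$ and $uy$. We have $d^{t+1}(y^2)=2\alpha vy$ and $d^{t+1}(uv)=\pm\alpha vy$. As $vy$ is the only cell of dimension less than $4k$, there is a map
\[
c\colon S^{4k}\to A_2
\]
with Hurewicz image $y^2\mp2uv$. For $j\geqslant2$, $\cS^j(V)$ has basis
\[
y^j,\quad y^{j-1}u,\quad y^{j-1}v,\quad y^{j-2}uv .
\]
In these bases, multiplication by $y^2\mp2uv$ is triangular with ones on the diagonal. Hence multiplication by $c$ is an equivalence $A_j\wedge S^{4k}\to A_{j+2}$ whenever $j\geqslant2$ and both spectra exist.

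We now prove $(E_n)$ by induction on $n$. By \ref{koszul}, $A_j$ exists for $j<n$, and we may assume that $p$ divides $n$. Then $n-5\geqslant2$, so multiplication by $c$ gives equivalences
\[
K_j^{n-2}\wedge S^{4k}\to K_j^n,\qquad j=1,2,3 .
\]
They commute with $\kappa_2$ and $\kappa_3$ because the products are associative. So $(E_n)$ follows from $(E_{n-2})$, and $X$ has an Abelianization by \ref{exact}.
\end{proof}

Two questions remain open. The first is which graded groups occur as the homology of a space with an Abelianization at the prime $3$. The second is whether, at odd primes, every Abelianization is split. By \ref{criterion} a counterexample would lie outside the stable range, and by \ref{stable} it could not be detected by the failure of a stable splitting.

\end{document}
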